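# Projective moduli spaces for graded representations with nonlocal summands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be a finite dimensional path algebra modulo relations, graded by path lengths. Babson, Huisgen-Zimmermann and Thomas partitioned the graded modules with fixed top and dimension, or with fixed radical layering, into finitely many classes with projective fine moduli spaces, provided all of these modules are direct sums of local ones. For modules generated in degree zero, we reach the same conclusion whenever the indecomposable summands are stable, each for a weight of its own, and have indivisible dimension vectors. In particular, "local" may be replaced by "having squarefree top". No hypothesis on the summands is needed if one of the first two radical layers is squarefree, and every other pattern of multiplicities admits a counterexample. Neither stability nor indivisibility can be omitted.

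## 1. Introduction

Let $\Lambda=KQ/I$ be a finite dimensional algebra over an algebraically closed field $K$, where $I$ is admissible and homogeneous for the length of paths, and let $J$ be its radical. All graded modules to be classified are generated in degree zero. We write $\mathcal C(T,d)$ for the class of those of dimension $d$ with top $M/JM=T$, and $\mathcal C(\mathbb S)$ for the class of those with radical layering $(J^lM/J^{l+1}M)_l=\mathbb S=(\mathbb S_0,\mathbb S_1,\dots)$. Call a class *projectively classifiable* if it is a disjoint union of finitely many subclasses, each having a projective variety as a fine moduli space.

Babson, Huisgen-Zimmermann and Thomas proved in [2, Theorem A] that $\mathcal C(T,d)$ has a projective fine moduli space if $T$ is simple. For arbitrary $T$, their Theorem B says that a single coarse moduli space can exist only if all modules in the class are direct sums of local modules, and that this condition makes the class projectively classifiable. The condition is severe: one indecomposable summand with two generators violates it.

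The closest subsequent results also rest on local modules. Derksen, Huisgen-Zimmermann and Weyman [5] found a projective fine moduli space for the modules without proper top-stable degenerations, all of which are direct sums of local modules. For $J^2=0$, Bleher, Chinburg and Huisgen-Zimmermann [3] classified the modules in an irreducible component with simple generic top by finitely many projective moduli spaces. See [8] for a survey.

Our first theorem determines exactly which multiplicities guarantee projective classifiability. A semisimple module is *squarefree* if no simple module occurs in it twice.

**Theorem A.** (1) *If $\mathbb S_0$ or $\mathbb S_1$ is squarefree, then $\mathcal C(\mathbb S)$ is projectively classifiable. In particular, so is $\mathcal C(T,d)$ for every squarefree $T$ and every $d$.*

(2) *Prescribe the multiplicities of the simple summands of nonzero layers $\mathbb S_0,\dots,\mathbb S_r$, $r\ge1$, in any way such that neither $\mathbb S_0$ nor $\mathbb S_1$ is squarefree. Then, over some finite dimensional path algebra, there is a sequence $\mathbb S$ with these multiplicities for which $\mathcal C(\mathbb S)$ is not projectively classifiable.*

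Part (1) follows from a more general result. Call a nonzero graded module $N$ *stable* if there is an additive rational-valued function $\theta$ on graded modules, negative on the simple modules of positive degree, such that $\theta(N)=0$ and $\theta(U)<0$ for all graded submodules $0\ne U\subsetneq N$. Call $N$ *indivisible* if the multiplicities in its radical layering have greatest common divisor $1$. A *brick* is a module whose endomorphisms (here, of degree zero) are scalars.

**Theorem B.** *Let $\mathcal C$ be $\mathcal C(T,d)$ or $\mathcal C(\mathbb S)$. If every indecomposable summand of a module in $\mathcal C$ is stable and indivisible, then $\mathcal C$ is projectively classifiable.*

*An indecomposable module $N$ is stable and indivisible in each of the following cases:*

- *$N/JN$ is squarefree;*
- *$JN/J^2N$ is squarefree;*
- *$N$ is a $\tau$-rigid brick.*

Local modules fall under the first case. It is tempting to expect that "local" could be replaced by "brick" altogether. This is false, even if all summands are stable and one forgoes projectivity (Example 5.3). We do not know whether indivisible bricks suffice, and we do not obtain a necessary and sufficient condition for an individual class.

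Unlike [2], we build on King's moduli spaces [9]. They readily account for the indecomposable summands. The difficulty lies in the direct sums: the summands are stable for different weights and may map to one another, so there is no evident reason why they should vary algebraically in a family. (Direct sums for a single weight, up to S-equivalence, are studied by Chindris and Kinser [4].) The key is Proposition 4.4, which shows that under our hypothesis the dimensions of the Hom-spaces between summands cannot jump.

Section 2 sets up a framework which also covers ungraded modules. In Section 3 we verify stability in the three listed cases and partition the stable modules. Section 4 proves a sharpened form of Theorem B, and Section 5 contains examples, including the proof of Theorem A(2).

## 2. Conventions and background

Modules are finite dimensional. Varieties are reduced, but need not be irreducible.

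*The general setting.* Let $A$ be a basic finite dimensional $K$-algebra, $e\in A$ an idempotent, and $\mathcal G$ the class of modules $M$ with $M=AeM$. This class is closed under factor modules and extensions. A homomorphism defined on $M\in\mathcal G$ vanishes as soon as it vanishes on $eM$.

To recover graded $\Lambda$-modules, suppose $J^{L+1}=0$. Let $A$ have vertices $(i,l)$, for $i$ a vertex of $Q$ and $0\le l\le L$, arrows $(i,l)\to(j,l+1)$ for the arrows $i\to j$ of $Q$, and the lifts of the homogeneous relations in $I$. The $A$-modules are the graded $\Lambda$-modules concentrated in degrees $0,\dots,L$. If $e$ is the sum of the vertices $(i,0)$, then $\mathcal G$ consists of the modules generated in degree zero. For these, $J^lM=M_{\ge l}$, so the radical layering amounts to the dimension vector over $A$. We call this the *graded setting*.

*Families and moduli.* A family over a variety $X$ is a vector bundle $\Delta$ with an action of $A$. A variety $Z$ with a family $\Gamma$ is a *fine moduli space* for a class $\mathcal P$ if:

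- the fibres $\Gamma_z$ run through the isomorphism classes of $\mathcal P$ exactly once;
- for every family over a variety $X$ with fibres in $\mathcal P$, the resulting map $X\to Z$ is a morphism.

This is the notion of [2]. There, gradings are imposed fibre by fibre. On a class with constant radical layering this makes no difference, since $\Delta$ may be replaced by $\bigoplus_lJ^l\Delta/J^{l+1}\Delta$.

A subclass $\mathcal C\subseteq\mathcal G$ is *saturated* if every family with connected base and fibres in $\mathcal G$ has all or none of its fibres in $\mathcal C$. Dimension vectors are locally constant in families, so $\mathcal C(T,d)$ and $\mathcal C(\mathbb S)$ are saturated.

*Stability.* A *weight* is a homomorphism $\theta:K_0(A)\to\mathbb Q$ with $\theta(S)<0$ for every simple module $S$ such that $eS=0$. A nonzero module $N$ is *$\theta$-stable* if $\theta(N)=0$ and $\theta(U)<0$ for all submodules $0\neq U\subsetneq N$. We call $N\in\mathcal G$ *stable* if it is $\theta$-stable for some weight, and *indivisible* if its dimension vector is.

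A $\theta$-stable module $N$ automatically lies in $\mathcal G$, because $\theta(N/AeN)\ge0$. A nonzero homomorphism between $\theta$-stable modules is an isomorphism, so stable modules are bricks.

**Known facts 2.1** (King [9, Propositions 4.3, 5.2, 5.3], with the opposite sign convention). *$\theta$-stability is open in families. Let $u$ be an indivisible dimension vector with $\theta(u)=0$, and suppose $\theta(v)\neq0$ for all dimension vectors $v\le u$ other than $0$ and $u$. Then the $\theta$-stable modules of dimension vector $u$ have a projective fine moduli space $Z(u,\theta)$.*

A tangent vector $v:\operatorname{Spec}K[\varepsilon]/(\varepsilon^2)\to Z$ at a point $z$ pulls a family $\Gamma$ back to a self-extension $v^*\Gamma$ of $\Gamma_z$.

**Observation 2.2.** *If $\Gamma$ is the universal family on $Z(u,\theta)$ and $v^*\Gamma$ splits, then $v=0$.*

*Proof.* Let $R$ be the variety of $\theta$-stable module structures of dimension vector $u$. Its classifying morphism $\pi:R\to Z(u,\theta)$ is constant on the orbits of the base change group. Trivializing $\Gamma$ near $z$ gives a local section $s$ of $\pi$. If $v^*\Gamma$ splits, then $ds(v)$ lies in the image of the differential of the orbit map. Hence $v=d\pi(ds(v))=0$. ∎

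## 3. Stable modules and their partition into basic classes

The following lemma is an instance of Edmonds' greedy construction for submodular functions [6]. The link between such functions and torus orbits in Grassmannians goes back to [7]. For $B'\subseteq B$, we write $x(B')=\sum_{b\in B'}x_b$ and $V_{B'}=\sum_{b\in B'}V_b$.

**Lemma 3.1.** *Let a finite dimensional space $V$ be the sum of finitely many nonzero subspaces $V_b$, $b\in B$. There are positive rationals $x_b$ such that $x(B)=\dim V$ and $x(B')\le\dim V_{B'}$ for all $B'\subseteq B$, with equality only if $V=V_{B'}\oplus V_{B\setminus B'}$.*

*Proof.* Given a total order $\sigma$ on $B$, let $x^\sigma_b$ be the increase in dimension when $V_b$ is added to the sum of its predecessors. Then $x^\sigma(B)=\dim V$. Discarding the predecessors outside $B'$ can only enlarge these increments, so $x^\sigma(B')\le\dim V_{B'}$. If $B\setminus B'$ precedes $B'$, then $x^\sigma(B')=\dim V-\dim V_{B\setminus B'}$, and the inequality is strict unless the sum is direct. Finally, $x_b^\sigma>0$ if $b$ comes first. Take the average over all $\sigma$. ∎

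**Proposition 3.2.** *In the graded setting, an indecomposable module $N\in\mathcal G$ is stable and indivisible in each of these cases:*

(a) *$N_0$ is squarefree;*

(b) *$N_1$ is squarefree;*

(c) *$N$ is a brick with $\operatorname{Hom}_A(N,\tau N)=0$, where $\tau$ is the Auslander–Reiten translation of $A$.*

*Proof.* For a vertex $b$ of $A$, let $M_b$ denote the corresponding component of a module $M$.

(a) The dimension vector has an entry $1$, so it is indivisible. Let $B$ be the support of $N_0$. Apply Lemma 3.1 to the submodules $V_b=AN_b$ of $N$, and define the weight
$$\theta(M)=\sum_{b\in B}x_b\dim M_b-\dim M .$$
Then $\theta(N)=0$. Let $0\ne U\subsetneq N$, and let $B'\subsetneq B$ be the support of $U_0$. If $B'$ is empty, then $\theta(U)=-\dim U<0$. Otherwise $\theta(U)\le x(B')-\dim V_{B'}<0$, since $N$ is indecomposable.

(b) By (a) we may assume $N_1\ne0$; again the dimension vector has an entry $1$. Let $B$ be the support of $N_1$. For $b\in B$, put $V_b=AN_b$, and let $F_b\subseteq N_0^*$ be spanned by the linear forms $N_0\to N_b\cong K$ given by the arrows into $b$. These spaces are nonzero, and $V_B=N_{\ge1}$. Moreover $F_B=N_0^*$, since otherwise a simple summand would split off $N$.

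Let $(x_b)$ and $(y_b)$ be the numbers which Lemma 3.1 attaches to $(V_b)$ and $(F_b)$, and set
$$\theta_1(M)=\dim M_0-\sum_{b\in B}y_b\dim M_b,\qquad 
\theta_2(M)=\sum_{b\in B}x_b\dim M_b-\dim M_{\ge1}.$$
Both vanish on $N$, and $\theta=\theta_1+\epsilon\theta_2$ is a weight for small rational $\epsilon>0$.

Let $0\ne U\subsetneq N$, let $B'$ be the support of $U_1$, and put $B''=B\setminus B'$. Since $U_0\subseteq F_{B''}^\perp$ and $U_{\ge1}\supseteq V_{B'}$, we have
$$\theta_1(U)\le y(B'')-\dim F_{B''}\le0,\qquad \theta_2(U)\le x(B')-\dim V_{B'}\le 0 .$$
If $B'$ is empty, then $U_0=0$ and $\theta_2(U)<0$. If $B''$ is empty, then $U_0\neq N_0$ and $\theta_1(U)<0$. In the remaining case, $\theta(U)=0$ would force $N_0^*=F_{B'}\oplus F_{B''}$ and $N_{\ge1}=V_{B'}\oplus V_{B''}$. This would give the nontrivial module decomposition
$$N=(F_{B''}^\perp\oplus V_{B'})\oplus(F_{B'}^\perp\oplus V_{B''}).$$
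Thus $\theta(U)<0$.

(c) This is the familiar argument with $g$-vectors. For a minimal projective presentation $P_1\to P_0$ of $N$, the formula of Auslander and Reiten [1, Theorem 1.4] reads
$$\varphi(M):=\dim\operatorname{Hom}(P_0,M)-\dim\operatorname{Hom}(P_1,M)=\dim\operatorname{Hom}(N,M)-\dim\operatorname{Hom}(M,\tau N).$$
The function $\varphi$ is additive and integral with $\varphi(N)=1$, so $N$ is indivisible. It is nonpositive on proper submodules of $N$ and on simple modules of positive degree, as these receive no nonzero maps from $N$. Take $\theta(M)=(\dim N)\varphi(M)-\dim M$. ∎

**Proposition 3.3.** *The stable modules with a given indivisible dimension vector $u$ can be partitioned into finitely many classes, each having as fine moduli space a connected closed subvariety of some $Z(u,\theta)$.*

*Proof.* Let $N$ be such a module. Within the space of all $\theta$ with $\theta(u)=0$, the weights making $N$ stable are cut out by finitely many strict inequalities. No dimension vector $v\le u$ other than $0,u$ is proportional to $u$. We can therefore perturb a weight for $N$ so that it satisfies the hypothesis of 2.1.

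The class of $\theta$-stable modules depends only on the signs of the numbers $\theta(v)$, $v\le u$. Hence finitely many such weights $\theta_1,\dots,\theta_m$ suffice for all $N$. In $Z(u,\theta_j)$, the points whose fibres are not $\theta_i$-stable for any $i<j$ form a closed subvariety. Take the connected components of these subvarieties. They are fine moduli spaces for the corresponding subclasses, since our parameter spaces are reduced. ∎

We fix such a partition for each $u$ and call its members *basic classes*. There are no nonzero homomorphisms between nonisomorphic modules in one basic class.

## 4. Direct sums and a sharpened version of Theorem B

**Theorem 4.1.** *Let $A$ and $e$ be arbitrary, and let $\mathcal C\subseteq\mathcal G$ be a saturated class of $d$-dimensional modules, each a direct sum of stable indivisible modules. Then $\mathcal C$ is a finite disjoint union of classes*
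$$\mathcal P=\{N_1\oplus\dots\oplus N_k\mid N_j\in\mathcal N_j\},$$
*where $\mathcal N_1,\dots,\mathcal N_k$ are basic classes, with moduli spaces $(Z_j,\Gamma_j)$ say. For each of these classes:*

(1) *The projective variety $Z=Z_1\times\dots\times Z_k$, with the family $\Gamma=\bigoplus_j\Gamma_j$, is a fine moduli space for $\mathcal P$.*

(2) *Every family with fibres in $\mathcal P$ is Zariski-locally isomorphic to the pullback of $\Gamma$ along its classifying morphism.*

(3) *In any family of $A$-modules, the points with fibre in $\mathcal P$ form a locally closed set.*

The choice $e=1$ gives a statement about all modules of a fixed dimension vector over an ungraded algebra.

The hypothesis on all of $\mathcal C$ is needed even to handle direct sums of local modules. Over the Kronecker algebra, $\mathbb P^1\times\mathbb P^1$ lists a general sum of two local modules of dimension $2$ twice. The theorem excludes this situation through the indecomposable self-extensions of those local modules. The next lemma produces such obstructions in general.

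**Lemma 4.2.** *Let $X,Y$ be bricks with $\operatorname{Hom}(X,Y)\ne0$, and suppose that $\operatorname{Hom}(Y,X)=0$ or $X\cong Y$. The middle term of a nonsplit exact sequence $0\to Y\to E\to X\to0$ is indecomposable and is not a brick.*

*Proof.* A nonzero map $X\to Y$ yields a nonzero nilpotent endomorphism of $E$, so $E$ is not a brick.

For $\phi\in\operatorname{End}(E)$, the composite $Y\to E\xrightarrow{\phi}E\to X$ is zero or an isomorphism. An isomorphism would split the sequence, so $\phi(Y)\subseteq Y$. If $\phi$ is idempotent, it acts on $Y$ and on $X$ by scalars in $\{0,1\}$. These are equal, for otherwise $\phi$ or $1-\phi$ would be a retraction onto $Y$. Hence $\phi$ or $1-\phi$ is nilpotent, and therefore zero. ∎

For the next two results we only assume that $\mathcal C$ is saturated and consists of direct sums of bricks. Let $\mathcal D$ be the class of direct summands of modules in $\mathcal C$. Its indecomposable members are bricks. It is saturated, as one sees by adding a constant summand to a family. Scaling an extension cocycle gives a family over $\mathbb A^1$, whence for any exact sequence $0\to M'\to M\to M''\to0$ with terms in $\mathcal G$,
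$$M\in\mathcal D\iff M'\oplus M''\in\mathcal D.\tag{$*$}$$

**Lemma 4.3.** *Let $X,Y$ be indecomposable with $X\oplus Y\in\mathcal D$, and let $f:X\to Y$. Put $U=f(X)$ and $V=X/Ae\operatorname{Ker}f$, so that $f$ factors through both $U$ and $V$. Then*
$$\operatorname{Ext}^1(X,U)=0=\operatorname{Ext}^1(V,Y).$$
*In particular, $X\oplus X\in\mathcal D$ implies $\operatorname{Ext}^1(X,X)=0$.*

*Proof.* Let $U'$ be an indecomposable summand of $U$. Applying $(*)$ to $X\oplus U'\subseteq X\oplus Y$ gives $X\oplus U'\in\mathcal D$. So $U'$ is a brick, and all extensions of $X$ by $U'$ lie in $\mathcal D$. Let $p:X\to U'$ be the surjection induced by $f$. If $g:U'\to X$ is nonzero, then $gp$ is a nonzero scalar, and $p$ is an isomorphism. Thus Lemma 4.2 applies to $X$ and $U'$, and shows that $\operatorname{Ext}^1(X,U')=0$.

Let $V'$ be an indecomposable summand of $V$. Since $Ae\operatorname{Ker}f\in\mathcal G$, we get $V'\oplus Y\in\mathcal D$ from $(*)$. So $V'$ is a brick, and all extensions of $V'$ by $Y$ lie in $\mathcal D$. The map $q:V'\to Y$ induced by $f$ is injective on $eV'\ne0$. If $g:Y\to V'$ is nonzero, then $g(eY)\neq0$, so $qg$ is a nonzero scalar and $Y\cong V'$. Lemma 4.2 now gives $\operatorname{Ext}^1(V',Y)=0$.

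For the last assertion take $f=\operatorname{id}_X$. ∎

**Proposition 4.4.** *Let $\Gamma,\Gamma'$ be families of indecomposable modules over connected varieties $Z,Z'$, with $\Gamma_z\oplus\Gamma'_{z'}\in\mathcal D$ for all $z,z'$. Then $\dim\operatorname{Hom}(\Gamma_z,\Gamma'_{z'})$ is constant on $Z\times Z'$.*

*Proof.* We first recall a lifting property. Let $R=K[[t]]$, and let $\widetilde M,\widetilde N$ be $A\otimes R$-modules, free of finite rank over $R$, with reductions $M,N$ modulo $t$. If $\operatorname{Ext}^1_A(M,N)=0$, every homomorphism $M\to N$ lifts. Indeed, $\operatorname{Ext}^1_{A\otimes R}(\widetilde M,N)=\operatorname{Ext}^1_A(M,N)=0$. The long exact sequence attached to $0\to\widetilde N\xrightarrow{t}\widetilde N\to N\to0$ and Nakayama's lemma give $\operatorname{Ext}^1_{A\otimes R}(\widetilde M,\widetilde N)=0$, and the same sequence then provides the lift.

Any two points of a connected variety are joined by a chain of irreducible curves. After normalizing, it suffices to let one variable trace a smooth irreducible curve while the other stays fixed.

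Suppose $Y=\Gamma'_{z'}$ is fixed. Let $z$ be a point of the curve, $X=\Gamma_z$, and $\widetilde X$ the completion of $\Gamma$ at $z$. By Lemma 4.3 and the lifting property, every $f:X\to Y$ lifts to a composite
$$\widetilde X\to U\otimes R\to Y\otimes R.$$
Hence the free $R$-module $H=\operatorname{Hom}_{A\otimes R}(\widetilde X,Y\otimes R)$ satisfies $H/tH\cong\operatorname{Hom}(X,Y)$. Its rank is the dimension of the Hom-space at the generic point of the curve, and does not depend on $z$.

If $X$ is fixed and $Y$ varies, argue in the same way with the lifts $X\otimes R\to V\otimes R\to\widetilde Y$. ∎

*Proof of Theorem 4.1.* By the Krull–Schmidt theorem, different multisets of basic classes give disjoint classes $\mathcal P$. Finitely many of them cover $\mathcal C$. Since $Z$ is connected and $\mathcal C$ is saturated, each is contained in $\mathcal C$ or disjoint from it. Fix one contained in $\mathcal C$.

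Suppose $\mathcal N_i=\mathcal N_j$ with $i\neq j$. By Lemma 4.3, the modules in this class have no self-extensions. By Observation 2.2, all tangent spaces of $Z_i$ vanish, so $Z_i$ is a point. It follows that each module in $\mathcal P$ occurs exactly once in $\Gamma$.

For $i\ne j$, Proposition 4.4 shows that $h_{ij}=\dim\operatorname{Hom}(N_i,N_j)$ is independent of $N_i\in\mathcal N_i$ and $N_j\in\mathcal N_j$. Consequently
$$\dim\operatorname{Hom}(\Gamma_z,\Gamma_{z'})=\sum_{i\ne j}h_{ij}+\#\{j\mid z_j=z_j'\}.$$
With $h=k+\sum_{i\neq j}h_{ij}$, we obtain
$$\dim\operatorname{Hom}(\Gamma_z,\Gamma_{z'})\le h,\quad\text{with equality exactly when }z=z'.\tag{$**$}$$

Let $\Delta$ be any family of $d$-dimensional modules over a variety $X$. On $X\times Z$, consider the bundle map
$$\delta:\mathcal Hom(\Gamma,\Delta)\to\mathcal Hom(A\otimes\Gamma,\Delta),\qquad \delta(f)(a\otimes m)=f(am)-af(m).$$
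Its kernel at $(x,z)$ is $\operatorname{Hom}_A(\Gamma_z,\Delta_x)$. Let $W$ be the closed subscheme defined by the minors of $\delta$ of size $d^2-h+1$. The projection $p:W\to X$ is proper.

On the open subscheme $W^\circ\subseteq W$ where the rank equals $d^2-h$, the map $\delta$ is locally equivalent to a constant diagonal matrix. Its kernel on $W^\circ$ is therefore a subbundle, compatible with base change. In particular, the set $W'$ of pairs with $\Delta_x\cong\Gamma_z$ is open in $W^\circ$, hence in $W$. By $(**)$, the points with fibre in $\mathcal P$ form the set $p(W)\setminus p(W\setminus W')$. This proves (3).

Now assume that all fibres of $\Delta$ lie in $\mathcal P$, and let $\kappa:X\to Z$ be the classifying map of sets. By $(**)$, the closed points of $W$ form the graph of $\kappa$. We claim that the fibres of $p$ are reduced.

Let $v=(v_1,\dots,v_k)$ be a tangent vector to $p^{-1}(x)\subseteq Z$ at $z=\kappa(x)$. Since the kernel of $\delta$ is a subbundle on $W=W^\circ$, an isomorphism $\Gamma_z\to\Delta_x$ lifts to a homomorphism $v^*\Gamma\to\Delta_x\otimes K[\varepsilon]/(\varepsilon^2)$. The lift is an isomorphism by Nakayama's lemma. So the extension $v^*\Gamma$ splits, and so do its direct summands $v_j^*\Gamma_j$. Observation 2.2 gives $v=0$, as claimed.

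Thus $p$ is proper, and each closed fibre is one reduced point. It is therefore finite, and $\mathcal O_X\to p_*\mathcal O_W$ is surjective by Nakayama's lemma. A surjective closed immersion into a reduced scheme is an isomorphism. Hence $\kappa$ is a morphism, which proves (1). Finally, an isomorphism $\Gamma_{\kappa(x)}\to\Delta_x$ extends to a local section of the kernel bundle on $W\cong X$, and this section is invertible near $x$. This proves (2). ∎

Theorem B follows from Theorem 4.1 and Proposition 3.2. So does Theorem A(1), because a squarefree layer stays squarefree on passing to direct summands.

## 5. Can the hypotheses be relaxed? Examples

**Example 5.1.** Let $Q$ have one arrow $0\to i$ for each $i=1,\dots,n$, and let $\mathbb S=(S_0^t,\,S_1\oplus\dots\oplus S_n)$. The isomorphism classes in $\mathcal C(\mathbb S)$ are the $\mathrm{GL}_t$-orbits on $(\mathbb P^{t-1})^n$. For $n>t\geq2$, the general module is indecomposable with top $S_0^t$, so the hypothesis of [2] fails. The class is projectively classifiable by Theorem A(1).

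**Example 5.2 (Proof of Theorem A(2)).** We construct a family for which there are too few limit modules to fill the boundary of any projective compactification.

*The algebra and the family.* Take one vertex for each prescribed multiplicity in each layer. At each vertex place a vector space of the prescribed dimension, with a basis. Choose a vertex $a$ of degree $0$ with basis $v_1,\dots,v_t$, $t\ge2$, and a vertex $b$ of degree $1$ whose basis begins with $y_1,y_2$. Put $p_0=v_1$ and $p_1=y_2$, and select a basis vector $p_l$ in each degree $l\ge2$.

The quiver has $n$ *main arrows* $a\to b$, forming a basis of the dual of an $n$-dimensional space $W$. For each basis vector $x\ne y_1,y_2$ of degree $l\ge1$, it has one *auxiliary arrow* $\alpha_x$, from the vertex of $p_{l-1}$ to that of $x$. Let $\Lambda$ be its path algebra and $\mathbb S$ the resulting layering.

For linearly independent $w_1,w_2,w_3\in W$, define a module in $\mathcal C(\mathbb S)$ as follows. The arrow $\alpha_x$ sends $p_{l-1}$ to $x$ and kills the other basis vectors. The main arrows act by the $W$-valued matrix
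$$\begin{pmatrix}w_1&w_2\\ w_3&0\end{pmatrix}\tag{$\dagger$}$$
in rows $y_1,y_2$ and columns $v_1,v_2$, padded with zeros.

Let $\overline O$ be the variety of triples $(\ell,\ell',U)$, where $U\subseteq W$ has dimension $3$ and $\ell,\ell'\subseteq U$ are lines. It is smooth and projective of dimension $3n-5$. The open subset $O$ where $\ell\neq\ell'$ is homogeneous under $\mathrm{GL}(W)$, and its complement has dimension $3n-7$. To the module above we attach the point
$$o=(Kw_2,\ Kw_3,\ \langle w_1,w_2,w_3\rangle)\in O.$$
Two triples $(w_i)$ with the same $o$ differ by scaling and by adding multiples of $w_2,w_3$ to $w_1$. These changes are realized by changes of basis preserving $\langle v_2,\dots,v_t\rangle$ and $Ky_1$. So the isomorphism class depends only on $o$; call it $M(o)$.

Conversely, $o$ can be recovered from the main arrows. Let $B$ be the span of their images, and $\overline V$ the quotient of $M_a$ by their common kernel. Both have dimension $2$. The map $\mu:B^*\otimes\overline V\to W$ has image $U$ and kernel spanned by $y_2^*\otimes v_2$. This kernel determines the hyperplane $V'=\langle v_2,\dots,v_t\rangle$, the line $B'=Ky_1$, and
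$$\ell=\mu(B^*\otimes v_2),\qquad \ell'=\mu(y_2^*\otimes\overline V).$$
All these spaces arise as kernels or images of maps of constant rank, so they form subbundles in families.

*A hypothetical compactification.* Suppose $\mathcal C(\mathbb S)$ is projectively classifiable. Over a dense open set $O'\subseteq O$ the modules $M(o)$ form a family. The set of points whose fibre lies in a given class of the partition is constructible, so after shrinking $O'$ we may assume that all fibres lie in one class. Let $Z$ be the normalization of the closure of the image of $O'$ in the moduli space of that class. It is projective and carries a family in which each module occurs only finitely often. The classifying morphism lifts to a dominant morphism $\kappa:O'\to Z$.

The padded matrices $(\dagger)$, with arbitrary $w_i$, form a linear space stable under a Borel subgroup of $\mathrm{GL}(M_a)\times\mathrm{GL}(M_b)$. The union of its translates is therefore closed. Hence, in every fibre over $Z$, the main arrows have the form $(\dagger)$ in suitable bases. Let $Z^\circ$ be the open set on which the entries span a space of dimension $3$. Recovering $o$ as above gives a morphism $f:Z^\circ\to O$ with $f\kappa=\operatorname{id}$. In particular, $f$ is birational.

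The fibre at $z\in Z^\circ$ is isomorphic to $M(f(z))$. To see this, note that the following conditions hold throughout $Z^\circ$ by density:

- each $\alpha_x$ has rank at most $1$;
- $\alpha_x$ kills $V'$ if $\deg x=1$, and kills $B'$ if $\deg x=2$;
- $\alpha_x\alpha_{x'}=0$ unless $x'=p_{\deg x-1}$.

The fibre is generated in degree zero. Counting dimensions, its positive part is thus the direct sum of $B$ and the images of the $\alpha_x$, each of which is a line. Put the main arrows in the form $(\dagger)$, and define the remaining basis vectors of positive degree recursively by $x=\alpha_x(p_{\deg x-1})$. This exhibits the required isomorphism.

So $f$ has finite fibres, and it is an open immersion by Zariski's Main Theorem. We view $Z^\circ$ as an open subset of $O$.

Over $Z\setminus Z^\circ$, the entries of the main arrows span at most a plane in $W$. Module structures of this kind form a variety of dimension at most $2n+c$, where $c$ depends only on the prescribed multiplicities. Local trivializations map $Z\setminus Z^\circ$ to that variety with finite fibres. Choosing $n$ large, we get
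$$\dim(Z\setminus Z^\circ)\le2n+c<3n-7.\tag{$\ddagger$}$$
As $Z$ is normal and projective, all regular functions on $Z^\circ$ are constant.

*The contradiction.* The variety $\overline O$ is a $\mathbb P^2\times\mathbb P^2$-bundle over the Grassmannian of $3$-spaces. Its Picard group is freely generated by the Plücker classes of $\ell,\ell',U$, and $\mathrm{GL}(W)$ acts trivially on it.

Suppose $\overline O\setminus Z^\circ$ contains a prime divisor $D$. Then $D$ meets $O$, so $gD\ne D$ for some $g\in\mathrm{GL}(W)$. A function with divisor $gD-D$ is nonconstant and regular on $Z^\circ$, which is impossible. Hence the complement of $Z^\circ$ has codimension at least $2$ in both $Z$ and $\overline O$.

Let $H$ be an ample line bundle on $Z$. Its restriction to $Z^\circ$ extends to a line bundle $H'$ on $\overline O$. There are three projective lines in $O$, each moving just one of $\ell,\ell',U$ in a pencil. By homogeneity and a dimension count, general translates of these lines miss $O\setminus Z^\circ$. Thus $H'$ has positive degree on each of them. These degrees are its three coordinates in the Picard group, so $H'$ is ample.

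The section rings of $H$ and $H'$ both equal that of $H|_{Z^\circ}$. We obtain an isomorphism $Z\cong\overline O$ which is the identity on $Z^\circ$. Then $\dim(Z\setminus Z^\circ)\ge\dim(\overline O\setminus O)=3n-7$, contradicting $(\ddagger)$. ∎

The class $\mathcal C(T,d)$ containing $\mathcal C(\mathbb S)$ is not projectively classifiable either, since radical layerings are locally constant in families. For the two-layer pattern $(2,3)$, every indecomposable summand is local or has dimension vector $(2,3)$, and so is indivisible. Therefore stability cannot be omitted from Theorem B.

Our last example shows that indivisibility cannot be omitted. Brauer classes are well-known obstructions to universal families; see [10] for quiver moduli. The point here is to realize such an obstruction, by means of truncated fat point modules, in a class where all indecomposable summands are stable.

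**Example 5.3.** *For $K=\mathbb C$, there is a class $\mathcal C(\mathbb S)$ consisting of direct sums of stable modules which has no finite partition into subclasses with fine moduli spaces.*

*Proof.* Let $X$ be a smooth projective variety with an Azumaya algebra $\mathcal A$ of rank $4$ that is not split over $K(X)$. For instance, take a product of two non-isogenous elliptic curves and the quaternion algebra defined by a connected unramified double cover of each factor.

Choose $\mathcal O(1)$ so ample that $\mathcal A(1)$ is globally generated and $H^0(\mathcal O(1))\,H^0(\mathcal A(l))=H^0(\mathcal A(l+1))$ for $l\ge1$. The algebra
$$R=K\oplus\bigoplus_{l\ge1}H^0(X,\mathcal A(l))$$
is generated in degree $1$. It is finite over the central image of the polynomial ring $P=\operatorname{Sym}H^0(\mathcal O(1))$, hence finitely presented, say by relations of degree at most $c$, where $c\ge2$. Put $L=c+2$ and $\Lambda=R/R_{>L}$. Let $S$ be the simple $\Lambda$-module, and take $\mathbb S_l=S^2$ for $0\le l\le L$.

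For $p\in X$, let $V_p$ be the simple module of the fibre $\mathcal A(p)\cong M_2(K)$. Then $N(p)=\bigoplus_{l=0}^LV_p\otimes\mathcal O(l)|_p$ belongs to $\mathcal C(\mathbb S)$. Each nonzero element of degree zero generates a submodule containing all of $N(p)_{\ge1}$. Hence $N(p)$ is stable for $\theta(M)=(L+1)\dim M_0-\dim M$.

Now let $M\in\mathcal C(\mathbb S)$ be arbitrary. The $P$-module $M_{\ge1}$ is generated by the plane $M_1$, so it is an extension of two cyclic modules generated in degree $1$. Their Hilbert functions are bounded by $2$. Up to shift, each is thus a quotient of a polynomial ring in two variables by an ideal containing a nonzero quadric. It follows that a general $z\in H^0(\mathcal O(1))$ maps $M_l$ onto $M_{l+1}$, hence bijectively, for $2\le l<L$.

The operators $z^{-1}r$ on $M_2$, for $r\in R_1$, satisfy the relations of $R$, because $z$ is central and $L=c+2$. They make $M_2$ a two-dimensional module over $R/(z-1)=\mathcal A(X_z)$, where $X_z=\{z\neq0\}$. Hence $M_2\cong V_p$ for some $p\in X_z$.

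The maps $z^{2-l}:M_l\to M_2$ define a nonzero homomorphism $M\to N(p)$. It is nonzero in degree zero, and therefore bijective in all positive degrees. Either it is an isomorphism, or its kernel splits off and $M$ is the direct sum of $S$ and a local module. In both cases the summands of $M$ are stable.

Finally, suppose a finite partition with fine moduli spaces exists. Choose a connected finite étale Galois cover $Y$ of a dense open subset of $X$ over which $\mathcal A$ becomes a matrix algebra. The modules $N(p)$ form a family over $Y$. On a dense open Galois-stable subset, all fibres lie in one class of the partition. The classifying morphism is Galois-invariant, and so descends to a dense open set $U\subseteq X$. Pulling back the universal family gives a family $\Delta$ over $U$ with fibre $N(p)$ at $p$.

Shrink $U$ so that some $z\in H^0(\mathcal O(1))$ has no zeros on it, and let $\mathcal V$ be the degree zero part of $\Delta$. The operators $z^{-1}r$ define an $\mathcal O_U$-algebra isomorphism $\mathcal A|_U\to\mathcal End(\mathcal V)$, as can be checked on fibres. So $\mathcal A$ splits over $K(X)$, contrary to its choice. ∎
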